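\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{recall}{Theorem \ref{general}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathcal C}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bK}{\mathbf K}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\Hl}{H^1_{\mathrm{loc}}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
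\newcommand{\Or}{\mathrm O}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}

\title{Local-global divisibility over semistable abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\A$ be a semistable abelian variety over $\Q$, of any dimension, and let $p\geq 11$ be a prime number. We prove that the local-global divisibility by every power of $p$ holds for $\A(\Q)$, unless $p$ divides $\#\A(\F_\ell)$ for every prime $\ell$ of good reduction. Over any number field, we prove that it holds if $\A$ is semistable at one unramified place above $p$ at which every composition factor of $\A[p]$ is ramified. We then construct, for every $p\geq5$, semistable abelian varieties over $\Q$ for which the local-global divisibility by $p$ fails.

In the Appendix we deduce the same criteria for the question of Cassels on the divisibility of the Tate-Shafarevich group.
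\end{abstract}

\section{Introduction}

Let $k$ be a number field and let $\A$ be an abelian variety over $k$. Dvornicich and Zannier \cite{DZ} raised the following question, for all commutative algebraic groups.

\bigskip\noindent P{\small ROBLEM}: \emph{Let $q$ be a positive integer. If a point of $\A(k)$ lies in $q\A(k_v)$ for almost all places $v$ of $k$, must it lie in $q\A(k)$?}

\bigskip\noindent When the answer is positive, one says that the local-global divisibility by $q$ holds for $\A(k)$. It is enough to treat prime powers $q=p^n$. We write $G_n=\Gal(k(\A[p^n])/k)$.

The obstruction is cohomological. For a finite group $G$ and a $G$-module $M$, let $\Hl(G,M)\subseteq H^1(G,M)$ be the group of classes of the cocycles $c$ such that $c(g)\in(g-1)M$ for every $g\in G$.

\begin{pro}[{\cite[Proposition 2.1]{DZ}}]\label{dz}
If $\Hl(G_n,\A[p^n])=0$, then the local-global divisibility by $p^n$ holds for $\A(k)$.
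\end{pro}

For elliptic curves the problem is well understood. Building on \cite{DZ3}, Paladino, Ranieri and Viada \cite{PRV,PRV2} showed that, if $\zeta_p+\zeta_p^{-1}\notin k$, a failure forces a $k$-rational point of order $p$. Over $\Q$ the principle holds for $p\geq5$, and it can fail for powers of $2$ and $3$ (see also \cite{Cr2,LW}).

In higher dimension the principle holds when $p$ is large in terms of $\A$, by Serre's results on homotheties \cite{Ser}. For a given $p$ there are several sufficient conditions. \c{C}iperiani and Stix \cite[Theorem D]{CS} require that $H^1(G_1,\A[p])=0$ and that $\A[p]$ and $\End(\A[p])$ have no common composition factor. Gillibert and Ranieri \cite{GR} require the same vanishing together with an element of $G_1$ of order dividing $p-1$ without non-zero fixed points, or else a condition on the fields of definition of all the points of order $p$. Paladino \cite{Pal} treats divisibility by $p$ when $p>\dim\A+1$, under a strong irreducibility hypothesis. For abelian surfaces and $p>3840$, under mild hypotheses, Gillibert and Ranieri show that a failure forces $p$ to divide the number of points of almost all reductions of $\A$ over an extension of degree at most $24$. They then apply a theorem of Katz \cite{Kat} to obtain a torsion point. See \cite{GR2} for varieties of $\GL_2$-type, and \cite{DP} for a survey.

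We prove a criterion of this last kind in every dimension. It needs no extension of the base field, and the bound on $p$ is absolute.

\begin{thm}\label{overQ}
Let $\A$ be a semistable abelian variety over $\Q$ and let $p\geq11$. Suppose that $p\nmid\#\A(\F_\ell)$ for one prime $\ell$ of good reduction. Then, for every $n\geq1$, we have $\Hl(G_n,\A[p^n])=0$, and the local-global divisibility by $p^n$ holds for $\A(\Q)$.
\end{thm}

Thus a single point count confines the exceptional primes of $\A$, and of its whole isogeny class, to an explicit finite set. Over a general number field there is a criterion involving only one place.

\begin{thm}\label{oneplace}
Let $\A$ be an abelian variety over $k$ and let $p\geq11$. Let $v\mid p$ be a place of $k$, unramified over $p$, at which $\A$ is semistable. If every composition factor of the $G_1$-module $\A[p]$ is ramified at $v$, then $\Hl(G_n,\A[p^n])=0$ for every $n\geq1$.
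\end{thm}

The last hypothesis holds, for instance, if $\A$ has good reduction of $p$-rank zero at $v$. The module $\A[p]$ need not be semisimple, and $H^1(G_1,\A[p])$ is not assumed to vanish.

Both theorems follow from a statement about arbitrary abelian varieties. Let $\Sigma$ be the set of places $v\mid p$ of $k$ which are unramified over $p$ and at which $\A$ is semistable. Let $\Gamma\subseteq G_1$ be generated by the inertia groups above $\Sigma$ and by the elements $\sigma$ with $(\sigma-1)^2=0$ on $\A[p]$.

\begin{thm}\label{general}
Let $p\geq11$ and suppose that $\Hl(G_n,\A[p^n])\neq0$ for some $n$. Then $\A[p]$ has a composition factor $U$ which is unramified at all places of $\Sigma$ and on which every element of $\Gamma$ has a non-zero fixed vector. Moreover, either $\Gamma$ acts trivially on $U$, or $\dim U\geq5$.
\end{thm}

\begin{cor}\label{torsion}
Let $\A$ be a semistable abelian variety over $\Q$ of dimension at most $4$ and let $p\geq11$. If $\Hl(G_n,\A[p^n])\neq0$ for some $n$, then $\A$ is $\Q$-isogenous to an abelian variety with a rational point of order $p$.
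\end{cor}

For these varieties, the uniform boundedness conjecture for torsion would therefore bound the exceptional primes uniformly. We do not know whether Corollary \ref{torsion} holds in every dimension, and our proof does not cover $p\leq7$. On the other hand, the hypotheses on $\#\A(\F_\ell)$ and on the composition factors in Theorems \ref{overQ} and \ref{oneplace} cannot be dropped.

\begin{thm}\label{example}
For every prime $p\geq5$ there are infinitely many semistable abelian varieties $\A$ over $\Q$, with good reduction at $p$, having a rational point which is divisible by $p$ over every completion of $\Q$, but not over $\Q$.
\end{thm}

The paper is organized as follows. In Section \ref{sec2} we show that a non-trivial class in $\Hl$ either comes from the quotient by a normal $p$-subgroup, or forces a relation between the characters of every abelian subgroup of order prime to $p$. In Section \ref{sec3} we apply this to groups generated by the two kinds of elements that semistable inertia provides. There we use Thompson's theorem on quadratic pairs, Serre's idea of replacing tame inertia by an algebraic torus \cite{Ser}, and results of Guralnick and Tiep \cite{GT} which rest on the classification of finite simple groups. Theorems \ref{overQ}, \ref{oneplace} and \ref{general} are proved in Section \ref{sec4}, and Theorem \ref{example} in Section \ref{sec5}. The Appendix is devoted to the question of Cassels.

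\section{Algebraic preliminaries}\label{sec2}

Let $\F$ be an algebraic closure of $\F_p$. If $V$ is an $\F_p[G]$-module, we call the composition factors of $V_\F=V\otimes\F$ the \emph{constituents} of $V$. A character $T\to\F^*$ of a subgroup $T$ \emph{occurs} in $V$ if it is a constituent of the restriction of $V$ to $T$.

\subsection{Local conditions and stabilizers of linear forms}

The next proposition is the only place where the local conditions are used. It refines the comparison of $\A[p]$ with $\End(\A[p])$ made in \cite{CS} and \cite{GR}. There, all the ratios of two characters intervene. Here only the ratios of two \emph{Galois conjugate} characters do.

\begin{pro}\label{key}
Let $G$ be a finite group, $N$ a normal $p$-subgroup, and $M$ a finite $G$-module of $p$-power order with $\Hl(G,M)\neq0$. Then $M$ has a composition factor $V$ for which one of the following holds.
\begin{enumerate}
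\item $H^1(G/N,V)\neq0$.
\item For every abelian subgroup $T\subseteq G/N$ of order prime to $p$ and every character $\chi$ of $T$ occurring in $V$, there is $j\geq0$ such that $\chi^{p^j-1}$ occurs in a composition factor of $M$.
\end{enumerate}
\end{pro}

\begin{proof}
Recall that $N$ acts trivially on the composition factors of $M$. Fix a non-zero class in $\Hl(G,M)$. Replacing $M$ by a quotient, we may assume that this class vanishes in every proper quotient of $M$. Let $V$ be a simple submodule. The class vanishes in $M/V$, so it is represented by a cocycle $c$ with values in $V$. The restriction $c\colon N\to V$ is a $G$-equivariant homomorphism. If it is zero, then $c$ is inflated from $G/N$ and the first alternative holds. So assume that $c(N)=V$.

Let $T$ and $\chi$ be given, and lift $T$ to $G$ by the Schur-Zassenhaus theorem. Let $E\subseteq V$ be a simple $\F_p[T]$-submodule in which $\chi$ occurs. We identify $E$ with a finite field on which $T$ acts through $\chi$. Let $O$ be its ring of Witt vectors, and let $T$ act on $D=O[1/p]/O$ through the Teichm\"uller lift of $\chi$, so that $D[p]\cong E$. As $D$ is divisible, the inclusion $E\to D$ extends to a homomorphism $y\colon M\to D$. By averaging we make $y$ equivariant for $T$. Then
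\[
\psi=y\circ c\colon N\longrightarrow E
\]
is a surjective $T$-equivariant homomorphism.

Choose a composition series $0=M_0\subset\dots\subset M_r=M$ of the $G$-module $M$, and set
\[
N_i=\{u\in N : y(um)=y(m)\text{ for all }m\in M_i\}.
\]
These are subgroups normalized by $T$, and $N_0=N$. If $u\in N_r$, the local condition $c(u)\in(u-1)M$ gives $\psi(u)=0$. Hence there is $i$ with $\psi(N_{i-1})\neq0$ and $\psi(N_i)=0$. Put $U=M_i/M_{i-1}$.

For $u\in N_{i-1}$, the map $y\circ(u-1)$ induces a linear map $\delta(u)\colon U\to D[p]=E$. Since $uu'-1=(u-1)u'+(u'-1)$ and $N$ acts trivially on $U$, the map $\delta\colon N_{i-1}\to\Hom_{\F_p}(U,E)$ is a homomorphism. It is $T$-equivariant and its kernel is $N_i$. Therefore $E$ is a quotient of a $T$-submodule of $\Hom_{\F_p}(U,E)$. The characters of $E_\F$ are the $\chi^{p^j}$. So $\chi=\eta^{-1}\chi^{p^j}$ for some $j$ and some $\eta$ occurring in $U$.
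\end{proof}

\subsection{Weights and finite tori}

For standard facts on groups of Lie type we refer to \cite{GLS}. Let $\bG$ be a connected reductive group over $\F_p$, let $\bT$ be a maximal torus defined over $\F_p$, and let $\Lambda$ be the character group of $\bT_\F$. Frobenius induces an automorphism $\varphi$ of $\Lambda$, which permutes the roots and satisfies $\varphi\lambda=\lambda^p$ on $\bT(\F_p)$. The characters that are trivial on $\bT(\F_p)$ form the subgroup $(p-\varphi)\Lambda$. By changing $\bT$, we can multiply $\varphi$ by any element of the Weyl group.

Call a root \emph{long} if it has maximal length in its irreducible component, and put
\[
\|\lambda\|=\max_{\alpha\text{ long}}|\langle\lambda,\alpha^\vee\rangle| .
\]
This is a $\varphi$-invariant seminorm with integer values. It is a norm if $\bG$ is semisimple. Roots have norm at most $2$, with equality for long roots.

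\begin{lem}\label{rigid}
If $\bG$ is semisimple, $\|\lambda\|<p-1$ and $\lambda$ is trivial on $\bT(\F_p)$, then $\lambda=0$.
\end{lem}

\begin{proof}
Write $\lambda=(p-\varphi)\lambda'$. Then $\|\lambda\|\geq(p-1)\|\lambda'\|$, so $\lambda'=0$.
\end{proof}

The following argument is classical (compare \cite{CPS}).

\begin{lem}\label{borel}
Suppose that $\bT$ lies in a Borel subgroup defined over $\F_p$, with unipotent radical $\bU$. Let $L$ be a group with $\bU(\F_p)\subseteq L\subseteq\bG(\F_p)$, and let $V$ be a rational $\bG_\F$-module with $H^1(L,V)\neq0$. Then some weight of $V$ agrees with some root on $T=L\cap\bT(\F_p)$.
\end{lem}

\begin{proof}
The group $P=\bU(\F_p)$ is a $p$-Sylow subgroup of $L$, so $H^1(PT,V)\neq0$. As a $PT$-module, $V$ has a filtration whose quotients are lines $\F(\beta)$, with $\beta$ a weight. Hence $H^1(PT,\F(\beta))=\Hom_T(P,\F(\beta))\neq0$ for some weight $\beta$. The successive quotients of the filtration of $P$ by heights of roots become sums of root spaces over $\F$. So $\beta$ agrees with a root on $T$.
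\end{proof}

We also use two theorems on simply connected $\bG$. By Steinberg's theorem, the simple $\F[\bG(\F_p)]$-modules are the restrictions of the simple $\bG_\F$-modules $L(\lambda)$ with $p$-restricted highest weight $\lambda$. We may therefore speak of their weights. By Premet's theorem \cite{Pr}, for $p\geq5$ such a module has the same set of weights as the simple module of highest weight $\lambda$ in characteristic zero. In particular, its root strings of weights have no gaps.

\section{Groups generated by inertia elements}\label{sec3}

In this section $p\geq11$, and $X$ is a finite-dimensional $\F_p$-vector space. We call $u\in\GL(X)$ \emph{quadratic} if $(u-1)^2=0$. We call $t\in\GL(X)$ a \emph{Raynaud element} if its order is prime to $p$ and there are $h\geq1$ and a generator $\theta$ of $\F_{p^h}^*$ such that every eigenvalue of $t$ has the form
\begin{equation}\label{digits}
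\theta^{a_0+a_1p+\dots+a_{h-1}p^{h-1}},\qquad a_i\in\{0,1\}.
\end{equation}
Fix a subgroup $\overline G\subseteq\GL(X)$ acting semisimply on $X$. Let $R$ be the subgroup generated by its quadratic elements, and $H$ the subgroup generated by its Raynaud elements. Both are normal, so both act semisimply.

\subsection{Quadratic elements}

\begin{thm}[Thompson \cite{Th}; see \cite{Ti,Ch}]\label{thompson}
For $p\geq5$, a non-trivial irreducible subgroup of $\GL_m(\F_p)$ generated by quadratic elements is a central product of quasi-simple groups of Lie type in characteristic $p$.
\end{thm}

Apply this to the simple summands of $X$. Modulo a central subgroup, $R$ is a subdirect product of non-abelian simple groups, hence a direct product of some of them. The centre of $R$ has order prime to $p$, and $R$ is generated by $p$-elements. So $R$ is itself a central product of quasi-simple groups of Lie type in characteristic $p$.

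Let $K$ be one of these factors. There are no exceptional Schur multipliers for $p\geq5$. Hence $K$ is a quotient of $\bK(\F_p)$, where $\bK$ is a simply connected semisimple group over $\F_p$ whose geometric simple factors $\bK_1,\dots,\bK_f$ are permuted cyclically by Frobenius. The next lemma is essentially due to Premet and Suprunenko \cite{PS}.

\begin{lem}\label{quadweights}
Every weight $\beta$ of a $K$-constituent of $X$ is trivial on all but at most one of the $\bK_i$, and satisfies $\|\beta\|\leq1$.
\end{lem}

\begin{proof}
Some quadratic element can be written as $uu'$, where $u\neq1$ is a $p$-element of $K$ and $u'$ is a $p$-element of the product $K'$ of the other factors. The module $X_\F$ is a sum of tensor products of a $K$-module and a $K'$-module. Taking in the latter a vector fixed by $u'$, we see that $u$ is quadratic. Lift $u$ to a unipotent element of $\bK(\F_p)$. Its components in the $\bK_i$ are all non-trivial.

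A tensor product of two non-trivial unipotent matrices is never quadratic, since $p$ is odd. So a non-trivial constituent is a restricted module $L(\lambda)$ for a single $\bK_i$. The elements of $\bK_i$ acting quadratically on it form a closed subset, stable under conjugation. The closure of a non-trivial unipotent class contains the long root elements, so these act quadratically.

Restrict $L(\lambda)$ to the $\SL_2$ of a long root $\alpha$. By Steinberg's tensor product theorem, each composition factor is trivial or a Frobenius twist of the natural module. So $\langle\beta,\alpha^\vee\rangle$ is $0$ or of the form $\pm p^r$, for every weight $\beta$. If $p^r$ with $r\geq1$ appeared, then $p^r-2$ would appear too, by Premet's theorem. Hence $r=0$.
\end{proof}

\begin{pro}\label{quad}
Let $V$ be a $K$-constituent of $X$.
\begin{enumerate}
\item If $H^1(\bK(\F_p),V)\neq0$, then $0$ is a weight of $V$.
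\item There are an abelian subgroup $T\subseteq\bK(\F_p)$ of order prime to $p$ and a character $\chi$ of $T$ occurring in $V$ with the following property: if some $\chi^{p^j-1}$ occurs in a $K$-constituent $U$ of $X$, then $0$ is a weight of $U$.
\item If $0$ is a weight of $V$, then every element of $K$ has the eigenvalue $1$ on $V$, and $V$ is trivial or has dimension at least $5$.
\end{enumerate}
\end{pro}

\begin{proof}
1. By Lemma \ref{borel}, a weight $\beta$ of $V$ and a root $\gamma$ agree on $\bT(\F_p)$. As $\|\beta-\gamma\|\leq3$, Lemma \ref{rigid} gives $\beta=\gamma$. The string from $\gamma$ to $-\gamma$ contains $0$.

2. We take $T=\bT(\F_p)$ and $\chi=\lambda|_T$, for a maximal torus $\bT$ and a weight $\lambda$ of $V$ to be chosen. Suppose that $\chi^{p^j-1}$ is the restriction of a weight $\beta$ of $U$. Lemma \ref{rigid} gives
\[
\beta=\varphi^j\lambda-\lambda .
\]
If $V$ is trivial, then $\beta=0$. Otherwise let $V$ be a module for $\bK_1$, and take $\lambda\neq0$. By Lemma \ref{quadweights}, $\beta$ involves at most one factor, so $f$ divides $j$. Let $\psi$ be the action of $\varphi^f$ on the weight lattice of $\bK_1$. We can choose $\psi$ freely in its coset modulo the Weyl group. Since $\|\beta\|\leq1$, it suffices to arrange that every $\psi^m\lambda-\lambda$ is zero or has norm at least $2$.

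If $K$ is untwisted, take $\psi=1$. For the types ${}^2A_n$ and ${}^2E_6$, take $\psi=-1$.

In type $D_n$ with $n\geq4$, the weights of norm $1$ are, in the usual coordinates, the $\pm e_i$ and the $(\pm\frac12,\dots,\pm\frac12)$. For ${}^2D_n$, let $\psi$ change the signs of $e_1,e_2,e_3$. We can take either $\lambda=e_n$, which is fixed by $\psi$, or $\lambda=(\pm\frac12,\dots,\pm\frac12)$, for which $\psi\lambda-\lambda=\pm e_1\pm e_2\pm e_3$ has norm $2$.

For ${}^3D_4(q)$, take the torus of order $(q^2+q+1)^2$, for which $\psi^2+\psi+1=0$. Here all weights of norm $1$ have Euclidean length $1$, whereas $\psi^{\pm1}\lambda-\lambda$ has length $\sqrt3$.

3. The semisimple part of any element of $\bK(\F)$ is conjugate into $\bT$, which gives the first assertion. If $V$ is non-trivial, its highest weight is a non-zero element of the root lattice of some $\bK_i$. By Premet's theorem, all the roots of $\bK_i$ of minimal length are then weights of $V$. They are not long, by Lemma \ref{quadweights}. So $\bK_i$ has two root lengths, and hence at least four short roots.
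\end{proof}

\subsection{The algebraic envelope of the Raynaud elements}

For each Raynaud element $t\in H$ choose $h$ and $\theta$. The digits in (\ref{digits}) are then unique. For $0\leq i<h$, let $\mu_{t,i}$ be the cocharacter of $\GL(X_\F)$ which has weight $a_i$ on the eigenspace of the eigenvalue (\ref{digits}). These $h$ cocharacters commute, Frobenius permutes them, and
\begin{equation}\label{product}
t=\prod_i\mu_{t,i}\big(\theta^{p^i}\big).
\end{equation}
Let $\M$ be the set of all the $\mu_{t,i}$, and let $\bH$ be the subgroup generated by their images. It is a connected algebraic group defined over $\F_p$, and $H\subseteq\bH(\F_p)$.

We shall use the following elementary fact:
\begin{equation}\label{nocarry}
\text{if }|d_i|\leq9\text{ and }\theta^{d_0+d_1p+\dots+d_{h-1}p^{h-1}}=1,\text{ then all the }d_i\text{ are zero.}
\end{equation}
Indeed, as $9\leq p-2$, the exponent has absolute value less than $p^h-1$. So it is zero, and we conclude by reducing successively modulo $p$.

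Given a homomorphism of algebraic groups $\bH_\F\to\PGL(Z)$, any $\mu\in\M$ lifts to a cocharacter of $\GL(Z)$. The \emph{width} of $\mu$ on $Z$ is the difference between the largest and the smallest weight of a lift. We call $Z$ \emph{narrow} if every $\mu\in\M$ has width at most $9$ on $Z$.

\begin{lem}\label{narrow}
If $Z$ is narrow, every subspace of $Z$ stable under $H$ is stable under $\bH$.
\end{lem}

\begin{proof}
The preimage in $\GL(Z)$ of a torus of $\PGL(Z)$ is a torus. So, for fixed $t$, the $\mu_{t,i}$ have commuting lifts. By (\ref{product}) and (\ref{nocarry}), their simultaneous weight spaces are the eigenspaces of a lift of $t$. Hence a subspace stable under $t$ is stable under every $\mu_{t,i}$.
\end{proof}

Thus narrow simple modules stay simple on restriction to $H$. If $Y\oplus Y'$ is narrow, and $Y$ and $Y'$ become isomorphic on restriction, then they are isomorphic: apply the lemma to the graph of an isomorphism. The same holds for modules of a central cover of a quotient of $\bH$, with a common central character, and for the preimage of the image of $H$.

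In particular $X_\F$ is a faithful semisimple $\bH$-module, whose simple summands are the $H$-constituents of $X$. So $\bH$ is reductive. Write the adjoint group of $\bH_\F$ as a product of simple groups $\bH_j$, and let $H_j$ be the image of $H$ in $\bH_j$.

Fix a maximal torus $\bT$ of a Borel subgroup of $\bH$, both defined over $\F_p$. Let $\C$ be the finite set of cocharacters of $\bT$ which are conjugate under $\bH(\F)$ to an element of $\M$. It is stable under the Weyl group and under Frobenius. For every weight $\beta$ of $X_\F$, every root $\alpha$ and every $\mu\in\C$, we have
\begin{equation}\label{small}
\langle\beta,\mu\rangle\in\{0,1\},\qquad|\langle\alpha,\mu\rangle|\leq1,\qquad\|\beta\|\leq1 .
\end{equation}
The first relation holds by construction. The second holds because roots are weights of $\End(X_\F)$. For the third, let $\alpha$ be a long root of $\bH_j$. Some element of $\C$ has non-trivial image in $\bH_j$, and the Weyl conjugates of $\alpha$ span the same space as all the roots of $\bH_j$. So $\langle\alpha,\mu\rangle\neq0$ for some $\mu\in\C$. Now $\langle\beta,\alpha^\vee\rangle\alpha=\beta-s_\alpha\beta$ is a difference of two weights of $X_\F$, and pairing it with $\mu$ gives $|\langle\beta,\alpha^\vee\rangle|\leq1$.

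For each $j$, choose a weight of $X_\F$ whose component $\omega_j$ in the weight lattice of type $\bH_j$ is non-zero. We may take $\omega_j$ dominant. By (\ref{small}), $\|\omega_j\|=1$, and every $\mu\in\M$ has width at most $1$ on $L(\omega_j)$.

It follows that \emph{every $\bH_j$ is of classical type}. Indeed, by (\ref{small}) a non-trivial image of $\mu\in\C$ in $\bH_j$ is a minuscule coweight, which excludes $G_2$, $F_4$ and $E_8$. For $E_6$ and $E_7$, the module $L(\omega_j)$ would have dimension $27$ or $56$, and a minuscule coweight has width $2$ or $3$ on these modules.

\subsection{Rational points of the envelope}

Let $W$ be an $\F$-vector space of dimension $d\geq2$, let $\mathcal G$ be $\GL(W)$, $\Sp(W)$ or $\Or(W)$, and let $\Delta\subset\mathcal G$ be finite. We say that $\Delta$ satisfies $(I_m)$ if, whenever $a+b=m$, the distinct $\mathcal G$-composition factors of $W^{\otimes a}\otimes(W^*)^{\otimes b}$ remain simple and pairwise non-isomorphic under $\Delta$. (This is the condition $M_{2m}$ of \cite{GT}.) We call $\Delta$ \emph{standard} if the subgroup $O^{p'}(\Delta)$ generated by its $p$-elements is, for some power $q$ of $p$ and in its natural representation,
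\begin{itemize}
\item $\SL_d(q)$ or $\mathrm{SU}_d(q)$, if $\mathcal G=\GL(W)$;
\item $\Sp_d(q)$, if $\mathcal G=\Sp(W)$;
\item $\Omega^{\pm}_d(q)$, or ${}^3D_4(q)$ with $d=8$, if $\mathcal G=\Or(W)$.
\end{itemize}

\begin{thm}[Guralnick and Tiep]\label{gt}
Let $p\geq11$, and suppose that $\Delta$ is not standard.
\begin{enumerate}
\item If $d\geq5$, then $\Delta$ does not satisfy both $(I_5)$ and $(I_6)$.
\item If $d\leq4$, $\mathcal G\neq\Or(W)$, $\Delta\subset\SL(W)$, and $\Delta$ satisfies $(I_3)$ and $(I_4)$, then $d=2$ and $\Delta\cong\SL_2(5)$.
\item If $d\geq5$, $\mathcal G=\Or(W)$, and $\Delta$ satisfies $(I_2)$, $(I_3)$ and $(I_4)$, then $\Delta$ modulo scalars is almost simple, with socle one of ${}^2E_6(2)$, $Ly$, $Th$, $Fi_{23}$, $Co_1$, $J_4$, $Fi_{24}'$, $B$, $M$.
\item If $d=8$, $\mathcal G=\Or(W)$, and $\Delta$ satisfies $(I_2)$, then $p\nmid|\Delta|$.
\end{enumerate}
\end{thm}

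\begin{proof}
The first three assertions are contained in Corollary 2.10, Theorem 2.12 and Theorem 2.9 of \cite{GT}. The fourth is read off from \cite[Theorem 2.11]{GT}. By that theorem, $\Delta$ normalizes an irreducible extraspecial group of order $2^7$, or is nearly simple with socle in an explicit list. The groups of this list having an irreducible orthogonal representation of degree $8$ in characteristic $p\geq11$ can be found in \cite{HM}. In all cases the prime divisors of $|\Delta|$ are at most $7$.
\end{proof}

\begin{lem}\label{factor}
For every $j$ there is a Steinberg endomorphism $\sigma_j$ of $\bH_j$ such that
\[
S_j:=O^{p'}(\bH_j^{\sigma_j})\subseteq H_j\subseteq\bH_j^{\sigma_j}.
\]
In particular $S_j$ is simple, $H_j/S_j$ is abelian, and $S_j$ has trivial centralizer in $\bH_j$.
\end{lem}

\begin{proof}
The type of $\bH_j$ is $A_n$, $C_n$ with $n\geq2$, $B_n$ with $n\geq3$, or $D_n$ with $n\geq4$. Let $W$ be the natural module, of dimension $d$, and let $\Delta$ be the preimage of $H_j$ in $\SL(W)$, $\Sp(W)$ or $\SO(W)$. It is enough to prove that $\Delta$ is standard. Then $O^{p'}(H_j)$ has the form $S_j$, and the normalizer of $S_j$ in $\bH_j$ is $\bH_j^{\sigma_j}$.

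\medskip\noindent{\bf The types $A_n$ and $C_n$.} Two distinct weights of $W$ differ by a root, so all widths on $W$ are at most $1$. By Lemma \ref{narrow}, $\Delta$ satisfies $(I_m)$ for $m\leq9$. We apply parts 1 and 2 of Theorem \ref{gt}. The group $\SL_2(5)$ is excluded, because it cannot be irreducible on $\mathrm{Sym}^6W$, which has dimension $7$.

\medskip\noindent{\bf The orthogonal types with $d\neq8$.} Two weights of $W$ differ by a sum of at most two roots. So all widths on $W$ are at most $2$, and $W^{\otimes m}$ is narrow for $m\leq4$.

We must compare $\Or(W)$ with $\SO(W)$. Suppose that $d$ is odd or that $d>2m$, and let $Y$ be an $\Or(W)$-composition factor of $W^{\otimes m}$. Then $Y\otimes\det$ is not one. For odd $d$, consider the action of $-1$. For $d>2m$, observe that a character of the diagonal subgroup $\{\pm1\}^d$ occurring in $W^{\otimes m}$ involves at most $m$ coordinates. By Clifford theory, the distinct $\Or(W)$-composition factors of $W^{\otimes m}$ remain simple and distinct under $\SO(W)$.

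Hence $\Delta$ satisfies $(I_2)$, $(I_3)$ and $(I_4)$. Suppose that it is not standard. Then the socle of $H_j$ is one of the nine groups in part 3 of Theorem \ref{gt}. By \cite{HM}, either the socle is $Co_1$ and $d\geq24$, or $d>100$. In the first case $|H_j|<10^{19}$, and in all cases $|H_j|<10^{54}$.

If all widths on $W$ were at most $1$, then $(I_5)$ and $(I_6)$ would hold, contradicting part 1 of Theorem \ref{gt}. So $L(\omega_j)\neq W$. As $\|\omega_j\|=1$, it follows that $\omega_j=(\frac12,\dots,\frac12,\pm\frac12)$. The module $L(9\omega_j)$ is restricted and narrow, so it is an irreducible projective representation of $H_j$. Since $n\geq12$, the $8^n$ vectors with coordinates in $\{\pm\frac12,\pm\frac32,\pm\frac52,\pm\frac72\}$ lie in the convex hull of the Weyl orbit of $9\omega_j$. At least half of them are congruent to $9\omega_j$ modulo the root lattice, and these are weights by Premet's theorem. Therefore
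\[
|H_j|\geq\big(\dim L(9\omega_j)\big)^2\geq2^{6n-2}.
\]
This exceeds $10^{19}$ for $n\geq12$, and $10^{54}$ for $n\geq50$, a contradiction.

\medskip\noindent{\bf The type $D_4$.} By triality we may take $W=L(\omega_j)$, so all widths on $W$ are at most $1$. As above, $(I_2)$ holds. Suppose that $\Delta$ is not standard, so that $p\nmid|\Delta|$. Choose a Raynaud element with non-trivial image in $H_j$, and a preimage $s\in\Delta$ of this image. Up to a common factor, the eigenvalues of $s$ have the form (\ref{digits}). Lift $W$ to a complex representation of $\Delta$, using an embedding $\F^*\to\mathbb C^*$ which sends $\theta$ to $\exp(2\pi\sqrt{-1}/(p^h-1))$. The eigenvalues of $s$ then lie on an arc of length $2\pi/(p-1)<\pi/3$. By a theorem of Frobenius \cite[Chapter 14]{Is}, two elements of a finite complex linear group with this property commute. So the conjugates of $s$ generate a diagonalizable subalgebra of $\End(W)$. By Lemma \ref{narrow} it is normalized by $\SO(W)$, hence centralized by this connected group. Thus $s$ is a scalar, a contradiction.
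\end{proof}

Let $\pi\colon\widetilde\bH\to\bH$ be the simply connected cover of the derived group, and put $H^+=\pi(\widetilde\bH(\F_p))$.

\begin{pro}\label{contains}
The group $H$ contains $H^+$.
\end{pro}

\begin{proof}
Let $L_j$ be the simple $\bH_j$-module whose highest weight is the highest root. By (\ref{small}), the sum of the $L_j$ is narrow. So the $L_j$ are simple and pairwise non-isomorphic $H$-modules. Frobenius permutes the indices $j$; we denote this permutation by $\varphi$ too. Since $H\subseteq\bH(\F_p)$, the Frobenius twist $L_j^{(p)}$ is isomorphic to $L_{\varphi(j)}$ as an $H$-module.

Let $f$ be the length of the orbit of $j$, so that $H_j\subseteq\bH_j(\F_{p^f})$. The map $\sigma_j$ is the composite of an automorphism and a $p^r$-power Frobenius map, for some $r\geq1$. It fixes $H_j$, so $L_j\cong L_j^{(p^r)}$ as $H$-modules. Hence $f$ divides $r$. If $\nu$ is the number of positive roots of $\bH_j$, the $p$-Sylow subgroups of $S_j$ and of $\bH_j(\F_{p^f})$ have orders $p^{r\nu}$ and $p^{f\nu}$. Hence $r=f$, and $S_j$ contains a $p$-Sylow subgroup of $O^{p'}(\bH_j(\F_{p^f}))$. By Tits' lemma, a proper subgroup with this property lies in a proper parabolic subgroup. The group $S_j$ does not, so
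\[
S_j=O^{p'}(\bH_j(\F_{p^f})).
\]

Now let $j$ run over representatives of the orbits of $\varphi$. The image of $H^+$ in the adjoint group is $\prod_jS_j$. The image of $[H,H]$ is a subgroup of this product which surjects onto each factor. Suppose that it is a proper subgroup. Then its projection to some $S_j\times S_{j'}$, with $j\neq j'$, is the graph of an isomorphism. Such an isomorphism extends to a map $\iota\colon\bH_j\to\bH_{j'}$, which is the composite of an isomorphism of algebraic groups and a $p^m$-power Frobenius map \cite[Chapter 2]{GLS}. For $g\in H$, with images $g_j$ and $g_{j'}$, the elements $\iota(g_j)$ and $g_{j'}$ induce the same automorphism of $S_{j'}$, so they are equal. Hence $L_{j'}\cong L_j^{(p^m)}$ as $H$-modules, and $j'=\varphi^m(j)$. This contradicts the choice of representatives.

Thus $H^+$ lies in the product of $H$ and the centre of $\bH(\F)$. As $H^+$ is perfect, taking commutators gives $H^+\subseteq H$.
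\end{proof}

We can now prove the analogue of Proposition \ref{quad}. Put $T_0=H\cap\bT(\F_p)$.

\begin{pro}\label{ray}
Let $V$ and $U$ be $H$-constituents of $X$.
\begin{enumerate}
\item If $H^1(H,V)\neq0$, then $V$ is trivial.
\item If a character $\chi$ of $T_0$ occurs in $V$ and some $\chi^{p^j-1}$ occurs in $U$, then $U$ is trivial.
\end{enumerate}
\end{pro}

\begin{proof}
Let $\lambda=\pm\beta_1\pm\beta_2\pm\beta_3$, where the $\beta_i$ are weights of $X_\F$. We claim that $\lambda=0$ if $\lambda$ is trivial on $T_0$. By (\ref{small}), $\|\lambda\|\leq3$. By Proposition \ref{contains} and Lemma \ref{rigid}, applied to $\widetilde\bH$, the character $\lambda$ is orthogonal to the coroots. So it extends to a character of $\bH_\F$. By Lang's theorem $\bH(\F_p)=\bT(\F_p)H^+$, so $H=T_0H^+$, and $\lambda$ is trivial on $H$. We have $|\langle\lambda,\mu\rangle|\leq3$ for $\mu\in\M$. Evaluating $\lambda$ on (\ref{product}) and using (\ref{nocarry}), we get $\langle\lambda,\mu\rangle=0$ for every $\mu\in\M$. The claim follows, as the images of these cocharacters generate $\bH$.

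Next define the \emph{slope} of a character of $\bT$ by
\[
s(\lambda)=\sum_{\mu\in\C}\langle\lambda,\mu\rangle .
\]
It is invariant under $\varphi$ and under the Weyl group. So it vanishes on the roots, and it is constant on the weights of a simple module. If a constituent of $X$ has a weight of slope zero, then by (\ref{small}) all its weights are orthogonal to $\C$. Every $\mu\in\M$ then acts trivially on it, and it is the trivial module.

In part 1, Lemma \ref{borel} and the claim show that some weight of $V$ is a root. In part 2, the claim shows that some weight of $U$ has the form $\varphi^j\beta-\beta$. Both have slope zero.
\end{proof}

\subsection{The first local cohomology group}

\begin{thm}\label{group}
Let $p\geq11$, and let $G$ be a finite group acting faithfully on a finite abelian $p$-group $M$. Let $X$ be the direct sum of the composition factors of $M$, and suppose that the image $\overline G$ of $G$ in $\GL(X)$ is generated by quadratic elements and Raynaud elements. If $\Hl(G,M)\neq0$, then $M$ has a composition factor $U$ such that:
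\begin{enumerate}
\item the Raynaud elements of $\overline G$ act trivially on $U$;
\item every element of $G$ has a non-zero fixed vector in $U$;
\item $U$ is trivial or has dimension at least $5$.
\end{enumerate}
\end{thm}

\begin{proof}
The kernel $N$ of $G\to\overline G$ is a $p$-group, and $\overline G=HR$. Each quasi-simple factor of $R$ is a component of $\overline G$, so it lies in $H$ or centralizes $H$ \cite[(31.4)]{As}. Let $L_1,\dots,L_r$ be the groups $\bK(\F_p)$ attached to the factors not contained in $H$, and let $L_0=H$. Multiplication gives a surjective homomorphism
\[
L=L_0\times L_1\times\dots\times L_r\longrightarrow\overline G .
\]
Every $\overline G$-constituent of $X$ has the form $U_0\otimes\dots\otimes U_r$, where $U_i$ is an $L_i$-constituent of $X$. Call it \emph{neutral} if $U_0$ is trivial and $0$ is a weight of each of $U_1,\dots,U_r$. A composition factor of $M$ with a neutral constituent has the three required properties: the first because $H$ is normal, the other two by part 3 of Proposition \ref{quad}. So it is enough to find a neutral constituent.

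Let $V$ be given by Proposition \ref{key}. Suppose first that $H^1(\overline G,V)\neq0$. By inflation, $V$ has a constituent $V_0\otimes\dots\otimes V_r$ with non-zero first cohomology for $L$. By the K\"unneth formula, $H^1(L_i,V_i)\neq0$ for one index $i$, and the other factors are trivial. This constituent is neutral, by the first parts of Propositions \ref{quad} and \ref{ray}.

Suppose now that the second alternative of Proposition \ref{key} holds, and let $V_0\otimes\dots\otimes V_r$ be any constituent of $V$. Let $\chi_0$ be a character of $T_0$ occurring in $V_0$. For $i\geq1$, choose $T_i$ and $\chi_i$ by applying part 2 of Proposition \ref{quad} to $V_i$. The character $\chi=\chi_0\otimes\dots\otimes\chi_r$ of $\prod T_i$ occurs in $V$, so it factors through the image $T$ of $\prod T_i$ in $\overline G$. Hence some $\chi^{p^j-1}$ occurs in a constituent $U_0\otimes\dots\otimes U_r$ of $X$. This means that $\chi_i^{p^j-1}$ occurs in $U_i$ for every $i$. The constituent is neutral, by the second parts of Propositions \ref{quad} and \ref{ray}.
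\end{proof}

\section{Proof of Theorems \ref{overQ}, \ref{oneplace} and \ref{general}}\label{sec4}

\subsection{Inertia at a semistable place}

If $\A$ is semistable at $v\nmid p$, the inertia groups at $v$ act on $\A[p]$ by quadratic elements, by Grothendieck's criterion \cite[Expos\'e IX, 3.5]{SGA}. Above $p$ we need the following well-known facts.

\begin{lem}\label{local}
Let $v\in\Sigma$, and let $I$ be an inertia group at $v$. There is an $I$-submodule $C\subseteq\A[p]$, with $\dim C\geq\dim\A$, such that $I$ acts trivially on $\A[p]/C$. The image of $I$ in $G_1$ contains a Raynaud element which does not have the eigenvalue $1$ on $C$. If $\A$ has good reduction at $v$, then $C$ is the kernel of reduction.
\end{lem}

\begin{proof}
By Raynaud's uniformization \cite{BL}, $\A(\overline k_v)=E(\overline k_v)/Y$. Here $E$ is an extension of an abelian scheme $B$ by a torus over the integers of $k_v$, and $Y$ is an unramified lattice. The group scheme $E[p]$ is finite and flat, and its points inject into $\A[p]$. Let $C$ be the group of points of its connected component. On the special fibre this component contains the kernel of Frobenius, so $\dim C\geq\dim\A$.

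Let $x\in E(\overline k_v)$ with $px\in Y$, and let $\sigma\in I$. Then $\sigma x-x$ lies in $E[p]$, and its image in $B$ reduces to zero. As the $p$-torsion of a torus is connected, $\sigma x-x\in C$.

Since $v$ is unramified, \cite[Corollaire 3.4.4]{Ray} shows that every character of tame inertia in the semisimplification of $C_\F$ is a product of fundamental characters of some level, with exponents $0$ or $1$. This remains true when the level is replaced by a multiple, so we can use a common level $h$. None of these characters is trivial. Otherwise a connected group scheme of order $p$ would have an unramified generic fibre, against the uniqueness of finite flat models \cite[Th\'eor\`eme 3.3.3]{Ray}. Now choose an element of $I$ lifting a topological generator of tame inertia. The prime-to-$p$ part of its image in $G_1$ is the required element.
\end{proof}

\subsection{End of the proof}

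We recall the general statement.

\begin{recall}
Let $p\geq11$ and suppose that $\Hl(G_n,\A[p^n])\neq0$ for some $n$. Then $\A[p]$ has a composition factor $U$ which is unramified at all places of $\Sigma$ and on which every element of $\Gamma$ has a non-zero fixed vector. Moreover, either $\Gamma$ acts trivially on $U$, or $\dim U\geq5$.
\end{recall}

\begin{proof}
Let $\Gamma'$ be the normal subgroup of $G_1\subseteq\GL(\A[p])$ generated by all its quadratic elements and all its Raynaud elements. Let $G$ be the preimage of $\Gamma'$ in $G_n$, and put $M=\A[p^n]$. The composition factors of the $G$-module $M$ are those of $\A[p]$, so the generation hypothesis of Theorem \ref{group} is satisfied.

There is a composition factor $U'$ of the $G$-module $\A[p]$ with the three properties listed in that theorem. If $M^G\neq0$, take the trivial module. If $M^G=0$, the restriction $H^1(G_n,M)\to H^1(G,M)$ is injective, so $\Hl(G,M)\neq0$ and the theorem applies.

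By Clifford's theorem, $U'$ is a $\Gamma'$-submodule of a composition factor $U$ of the $G_1$-module $\A[p]$. The Raynaud elements of $G_1$ generate a normal subgroup which fixes $U'$, so they act trivially on $U$. Let $v\in\Sigma$. By Lemma \ref{local}, the $I$-modules $U$ and $C$ have no common composition factor. Hence
\begin{equation}\label{etale}
U\text{ is a subquotient of }\A[p]/C,
\end{equation}
and $U$ is unramified at $v$. It follows that the image of $\Gamma$ in $\GL(U)$ is contained in that of $\Gamma'$. So every element of $\Gamma$ fixes a non-zero vector of $U'$. Finally, if $U'$ is trivial, then the normal subgroup $\Gamma'$ acts trivially on $U$. Otherwise $\dim U\geq\dim U'\geq5$.
\end{proof}

Theorem \ref{oneplace} is an immediate consequence.

\begin{proof}[Proof of Theorem \ref{overQ} and Corollary \ref{torsion}]
Let $\A$ be semistable over $\Q$. Then $\Sigma=\{p\}$, and $\Gamma$ contains the inertia groups at all primes. By Minkowski's theorem, $\Gamma=G_1$. Suppose that $\Hl(G_n,\A[p^n])\neq0$, and let $U$ be given by Theorem \ref{general}. Every element of $G_1$ has the eigenvalue $1$ on $U$.

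Let $\ell$ be a prime of good reduction. As a module for a decomposition group at $\ell$, $U$ is a subquotient of $\A(\overline\F_\ell)[p]$. This is clear for $\ell\neq p$, and it is (\ref{etale}) for $\ell=p$. So Frobenius fixes a non-zero point of $\A(\overline\F_\ell)[p]$, and $p$ divides $\#\A(\F_\ell)$. With Proposition \ref{dz}, this proves Theorem \ref{overQ}.

By (\ref{etale}) we have $\dim U\leq\dim\A$. If $\dim\A\leq4$, then $U$ is the trivial module. Write $U=B_2/B_1$, with Galois submodules $B_1\subset B_2\subseteq\A[p]$. Then $\A/B_1$ has a rational point of order $p$.
\end{proof}

\section{The counterexample}\label{sec6}\label{sec5}

We prove Theorem \ref{example}. As in the examples of Creutz \cite{Cr}, we use two numbers which are independent modulo $p$-th powers, but become dependent in every completion. To keep the reduction semistable, we realize them as Kummer classes of cuspidal points on modular Jacobians.

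Let $p\geq5$. Choose a prime $\ell_1\equiv1+p^2\pmod{p^3}$. Then choose a prime $\ell_2$ which splits completely in $\Q(\zeta_{p^2\ell_1},\ell_1^{1/p})$ but not in $\Q(\zeta_{p^3})$. This is possible because the maximal abelian subfield of the first field is $\Q(\zeta_{p^2\ell_1})$. Both $\ell_i-1$ are exactly divisible by $p^2$. Moreover,
\begin{equation}\label{cyclic}
\ell_1\text{ and }\ell_2\text{ generate a cyclic subgroup of }\Q_v^*/\Q_v^{*p}\text{ for every place }v.
\end{equation}
For $v=\ell_1$ or $\ell_2$, the other prime is a $p$-th power. For any other finite $v$ both are units, and $\Z_v^*/\Z_v^{*p}$ is cyclic. At the real place there is nothing to prove.

The Jacobian $J_i=J_0(\ell_i)$ is semistable, with good reduction outside $\ell_i$. Put $m_i=\gcd(\ell_i-1,12)$ and $n_i=(\ell_i-1)/m_i$. By Mazur's theorem \cite[Theorem 1]{Maz}, the torsion subgroup of $J_i(\Q)$ is cyclic of order $n_i$, generated by the class of $(0)-(\infty)$. So its $p$-primary part $C_i$ is cyclic of order $p^2$.

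The function $f_i=(\eta(z)/\eta(\ell_iz))^{24/m_i}$ on $X_0(\ell_i)$ has divisor $n_i((0)-(\infty))$. Its leading coefficient at $\infty$ is $1$, and the Atkin-Lehner involution transforms it into $\ell_i^{12/m_i}/f_i$. Hence $y^p=f_i$ defines a geometrically connected \'etale $\mu_p$-torsor over $X_0(\ell_i)$, whose fibres at $\infty$ and $0$ have Kummer classes $1$ and $\ell_i^{12/m_i}$. This torsor is the pull-back of an isogeny $J_i'\to J_i$ with kernel $\mu_p$, under the Abel-Jacobi map based at $\infty$. Let $\kappa_i\colon J_i(\Q)\to\Q^*/\Q^{*p}$ be the connecting homomorphism. As $p\nmid12$, there is a generator $c_i$ of $C_i$ with $\kappa_i(c_i)=\ell_i$.

Put $J=J_1\times J_2$, and regard $c_1$ and $c_2$ as points of $J$. Let $\lambda=(a,b)$ run over representatives of the $p+1$ points of $\mathbb P^1(\F_p)$, including $(1,0)$ and $(0,1)$. Pushing out $J_1'\times J_2'$ along $(\zeta,\zeta')\mapsto\zeta^a\zeta'^b$ gives an isogeny $J_\lambda\to J$ with kernel $\mu_p$ and connecting homomorphism $\kappa_1^a\kappa_2^b$. The point $z=p(c_1+c_2)$ lifts to a point $z_\lambda\in J_\lambda(\Q)$, which has order $p$ because $\mu_p(\Q)$ is trivial. Set
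\[
B=J/\langle z\rangle,\qquad B_\lambda=J_\lambda/\langle z_\lambda\rangle,\qquad B'=\prod_\lambda B_\lambda .
\]
The isogenies $\pi_\lambda\colon B_\lambda\to B$ have kernel $\mu_p$, and they pull back to the $J_\lambda\to J$. Let $\pi\colon B'\to B$ be their sum, and let
\[
\A=\ker\pi .
\]
The images of the Tate modules of $B_{(1,0)}$ and $B_{(0,1)}$ are distinct subgroups of index $p$ in the full Tate module of $B$, because their preimages in that of $J$ are distinct. So $\pi$ is surjective on Tate modules, and $\A$ is connected. It is an abelian variety isogenous to $J^p$. Hence it is semistable, with bad reduction exactly at $\ell_1$ and $\ell_2$.

Let $P\in B(\Q)$ be the image of $c_1+c_2$; it has order $p$. The point $c_1$ lifts to $J_{(0,1)}(\Q)$, and $c_2$ lifts to $J_{(1,0)}(\Q)$. So $P=\pi(Q)$ for some $Q\in B'(\Q)$, and $pQ\in\A(\Q)$. For any field $F\supseteq\Q$ and any $D\in\A(F)$, we have $pD=pQ$ if and only if $Q-D$ is killed by $p$. Therefore
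\begin{equation}\label{lift}
pQ\in p\A(F)\iff P\in\pi\big(B'(F)[p]\big).
\end{equation}

Let us show that $pQ$ is locally divisible. The fibre of $\pi_\lambda$ over $P$ has Kummer class $\ell_1^a\ell_2^b$. By (\ref{cyclic}), for every $v$ there is $\lambda$ such that $P$ lifts to a point $P_\lambda\in B_\lambda(\Q_v)$. The point $pP_\lambda\in\mu_p$ is the same for all the geometric lifts of $P$. So it is defined over $\Q$, and it is zero. By (\ref{lift}), $pQ\in p\A(\Q_v)$.

To show that $pQ$ is not globally divisible, we first determine $B(\Q)[p]$. Let $x\in J(\overline\Q)$ lift one of its points. Then $\varepsilon(\sigma)=\sigma x-x$ defines a character of $\Gal(\overline\Q/\Q)$ with values in $\langle z\rangle$. The group $\langle z\rangle$ injects into each $J_i$, so $\varepsilon$ is unramified outside $p\ell_i$ for both values of $i$. It is also unramified at $p$, because reduction at the odd prime $p$ is injective on the rational torsion of $J$. Hence $\varepsilon=0$ and $x\in C_1\times C_2$. It follows that $B(\Q)[p]$ has a basis formed by $P$ and the image $P'$ of $pc_1$.

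The fibre of $\pi_\lambda$ over $rP+r'P'$ has Kummer class $(\ell_1^a\ell_2^b)^r$, which is trivial only if $p\mid r$. So $\pi_\lambda(B_\lambda(\Q)[p])\subseteq\langle P'\rangle$ for every $\lambda$. By (\ref{lift}), $pQ\notin p\A(\Q)$. As there are infinitely many choices of $\ell_1$ and $\ell_2$, Theorem \ref{example} is proved. \qed

\section{Appendix}

Cassels asked whether the elements of the Tate-Shafarevich group $\Sh(\A/k)$ are divisible in the Weil-Ch\^atelet group $H^1(k,\A)$. One says that $\Sh(\A/k)$ is \emph{$p$-divisible in} $H^1(k,\A)$ if it is contained in $p^nH^1(k,\A)$ for every $n$. Creutz \cite{Cr} showed that, for every $p$, this fails for some abelian varieties over $\Q$.

Let $\A^t$ be the dual variety, and let $\Sh^1(k,\A^t[p^n])$ be the group of everywhere locally trivial classes in $H^1(k,\A^t[p^n])$. If this group vanishes for every $n$, then $\Sh(\A/k)$ is $p$-divisible in $H^1(k,\A)$ (see \cite{CS} and \cite{Cr}). By \cite[Lemme 1.2]{San}, it embeds in
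\[
\Hl\big(\Gal(k(\A^t[p^n])/k),\A^t[p^n]\big).
\]
Now $\A^t$ is isogenous to $\A$. So the two varieties have the same reduction types and the same point counts, and $\A^t[p]$ and $\A[p]$ have the same composition factors. Applying our results to $\A^t$, we obtain the following corollaries.

\begin{cor}
Let $\A$ be a semistable abelian variety over $\Q$ and let $p\geq11$. If $\Sh(\A/\Q)$ is not $p$-divisible in $H^1(\Q,\A)$, then $p$ divides $\#\A(\F_\ell)$ for every prime $\ell$ of good reduction. If in addition $\dim\A\leq4$, then $\A$ is $\Q$-isogenous to an abelian variety with a rational point of order $p$.
\end{cor}

\begin{cor}
Under the hypotheses of Theorem \ref{oneplace}, the group $\Sh(\A/k)$ is $p$-divisible in $H^1(k,\A)$.
\end{cor}

\end{document}
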